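\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\Delta}
\newcommand{\cL}{\mathcal{L}}

\title{Many cliques with few edges and bounded maximum degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Counting cliques under a degree restriction is one of the basic generalized Tur\'an problems. Confirming a conjecture of Kirsch and Radcliffe, Chakraborti and Chen found the largest number of copies of $K_t$ in a graph with $m$ edges and maximum degree at most $\D$, together with all the extremal graphs. We give a short, self-contained proof of their full theorem. It uses only induction, double counting and the convexity of binomial coefficients. In particular, it assumes neither the Kruskal--Katona theorem nor Chase's theorem on the vertex version of the problem.
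\end{abstract}

\section{Introduction}

The problem of maximizing the number of cliques in a restricted class of graphs goes back to Zykov \cite{Z}, who solved it for graphs of given order and clique number. For graphs of given order and maximum degree, Cutler and Radcliffe \cite{CR} showed that a disjoint union of complete graphs has the most cliques in total. Gan, Loh, and Sudakov \cite{GLS} conjectured the same for the number $k_t(G)$ of cliques of each fixed order $t\ge3$, and reduced their conjecture to $t=3$. Chase \cite{C} settled that case, and Chao and Dong \cite{CD} later simplified his argument and extended it to all $t$ at once.

\begin{theorem}[\cite{C}, \cite{GLS}]\label{vertex}
Let $t\ge 3$ and $0\le r\le\D$. If $G$ has $q(\D+1)+r$ vertices and maximum degree at most $\D$, then $k_t(G)\le k_t(qK_{\D+1}\cup K_r)$.
\end{theorem}

When the number of edges is prescribed instead, colex graphs take the place of complete graphs. For $b=\binom r2+s$ with $0\le s<r$, the \emph{colex graph} $L_b$ is obtained from $K_r$ by joining a new vertex to $s$ of its vertices. The following is a case of the Kruskal--Katona theorem.

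\begin{theorem}[\cite{Ka}, \cite{Kr}]\label{KK}
If $t\ge3$ and $G$ has $b$ edges, then $k_t(G)\le k_t(L_b)$.
\end{theorem}

Kirsch and Radcliffe \cite{KR} conjectured that, with $m$ edges and maximum degree at most $\D$, it is best to form as many copies of $K_{\D+1}$ as possible and to arrange the remaining edges in a colex graph. They verified this for $t=3$ and $\D\le8$, and in \cite{KR1} they proved the analogue for the total number of cliques. Chakraborti and Chen \cite{CC} proved the conjecture and described the cases of equality.

To state their result, fix integers $3\le t\le\D+1$ and put $M=\binom{\D+1}2$. Throughout, an integer $m\ge0$ determines integers $q,b,r,s$ by
\begin{equation}\label{param}
m=qM+b,\qquad b=\binom r2+s,\qquad 0\le s<r\le\D .
\end{equation}
Isolated vertices are disregarded when describing extremal graphs.

\begin{definition}
The family $\cL_{t,\D}(b)$ consists of the following graphs with $b$ edges and maximum degree at most $\D$:
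\begin{itemize}
\item only $L_b$, if $s\ge t-1$;
\item those containing $K_r$, if $r\ge t$ and $s<t-1$;
\item all of them, if $r<t$.
\end{itemize}
\end{definition}

\begin{theorem}[\cite{CC}]\label{main}
Let $3\le t\le\D+1$. Every graph $G$ with $m$ edges and maximum degree at most $\D$ satisfies $k_t(G)\le k_t(qK_{\D+1}\cup L_b)$. Equality holds exactly when $G\cong qK_{\D+1}\cup L$ with $L\in\cL_{t,\D}(b)$.
\end{theorem}

In this paper we give a short proof of Theorem \ref{main}. The outline comes from \cite{CC}, which contains the only earlier proof we know of. A minimum counterexample has minimum degree at least $r$, no small edge cuts, and many vertices. Convexity then bounds $\sum_v\binom{d(v)}{t-1}$, and it remains to show that many of the sets counted by this sum are not cliques.

That last step is the technical core of \cite{CC}. There one counts induced paths, proves that every neighborhood spans many edges, and converts missing edges into missing cliques, using two forms of the Kruskal--Katona theorem and the convexity of an auxiliary function. An optimization by calculus finishes the proof. Our main observation is that all of this can be replaced by the double count behind Theorem \ref{vertex}. Chao and Dong use the non-cliques inside neighborhoods to bound from above the number of cliques crossing closed neighborhoods. In a minimum counterexample many cliques cross every closed neighborhood, so the same inequality, read in the other direction, supplies the non-cliques we need.

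Two smaller changes also shorten the argument. Writing the extremal number as a partial sum of a periodic sequence removes most of the case analysis for cuts and components. Also, the induction carries only a strict inequality, so the family $\cL_{t,\D}(b)$ is not needed until the end. Neither Theorem \ref{vertex} nor Theorem \ref{KK} is assumed.

Section 2 sets up the induction. Section 3 contains the double count and its two applications. We complete the proof in Section 4 and close with some remarks in Section 5.

\section{Minimum counterexample}

In the notation of \eqref{param}, let
\[
f(m)=k_t(qK_{\D+1}\cup L_b)=q\binom{\D+1}t+\binom rt+\binom s{t-1}.
\]
The statement we prove by induction is the following. (A strict inequality of this kind is also used by Zhao and Peng \cite{ZP}, for a problem with a fixed number of vertices.)

\begin{theorem}\label{strict}
If $G$ has $m$ edges and maximum degree at most $\D$, then $k_t(G)\le f(m)$. The inequality is strict if $m\ge M$ and $G$ is $K_{\D+1}$-free.
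\end{theorem}

We need two facts about $f$. Let $a_1,a_2,\dots$ be the sequence of period $M$ that begins
\[
0;\quad 0,1;\quad 0,1,2;\quad\dots;\quad 0,1,\dots,\D-1 .
\]
The identity $\sum_{j=0}^{d-1}\binom jk=\binom d{k+1}$ shows that $f(m)=\sum_{i=1}^m\binom{a_i}{t-2}$. Note also that $f(m+M)=f(m)+f(M)$. Part (b) below is a variant of \cite[Lemma 11]{KR}, and is likewise proved by moving edges from one colex graph to another.

\begin{lemma}\label{numbers}\leavevmode
\begin{enumerate}
\item[(a)] If $1\le d\le r-1$, then $f(m)-f(m-d)\ge\binom d{t-1}$. This is strict if $r\ge t$ and $s<d<r-1$.
\item[(b)] If $x,y<M\le x+y$, then $f(x)+f(y)<f(x+y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The last $r-1$ terms of $a_1,\dots,a_m$ are $s,\dots,r-2,\,0,\dots,s-1$. So the last $d$ terms are distinct, and they contribute at least $\sum_{j=0}^{d-1}\binom j{t-2}=\binom d{t-1}$. Under the extra assumptions the largest of them is $r-2$, and $\binom{r-2}{t-2}>\binom{d-1}{t-2}$.

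(b) Assume $x\ge y$ and induct on $y$, noting that $y\ge1$. Put $d=a_y+1$, so that $a_1,\dots,a_y$ ends with $0,\dots,d-1$. Then $\binom{d+1}2\le y<M$, and so $d<\D$. If $x+d<M$, then (a) applies with $m=x+d\ge\binom{d+1}2$ and gives
\[
f(x+d)-f(x)\ge\binom d{t-1}=f(y)-f(y-d).
\]
We finish by applying the induction hypothesis to $(x+d,y-d)$. Otherwise $j=M-x$ satisfies $1\le j\le d$, and
\[
f(M)-f(x)=\sum_{i=1}^j\binom{\D-i}{t-2}>\sum_{i=1}^j\binom{d-i}{t-2}=f(y)-f(y-j).
\]
This is the claim, since $f(M)+f(y-j)=f(x+y)$.
\end{proof}

By a \emph{minimum counterexample} we mean a counterexample $G$ to Theorem \ref{strict} with the least number $m$ of edges and no isolated vertices. Thus $m\ge1$ and $k_t(G)\ge f(m)$. Moreover, $G$ is $K_{\D+1}$-free: a copy of $K_{\D+1}$ would be a component, and we would have $k_t(G)\le f(M)+f(m-M)=f(m)$, as the theorem requires.

\begin{lemma}\label{delete}
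If $G$ is a minimum counterexample and $1\le d\le r-1$, then deleting any $d$ edges destroys more than $\binom d{t-1}$ copies of $K_t$. Moreover, $G$ has minimum degree at least $r$, and $q\ge1$.
\end{lemma}

\begin{proof}
If a set $F$ of $d$ edges violates the first claim, then minimality and Lemma \ref{numbers}(a) give
\[
k_t(G)\le k_t(G-F)+\binom d{t-1}\le f(m-d)+\binom d{t-1}\le f(m).
\]
If $m\ge M$, then also $m-d\ge M$, because $d\le\binom r2\le b$, and so the middle inequality is strict. Hence $G$ is not a counterexample.

A vertex of degree $d$ lies in at most $\binom d{t-1}$ copies of $K_t$, so all degrees are at least $r$. It follows that $m\ge\binom{r+1}2>b$, that is, $q\ge1$.
\end{proof}

Write $N[v]=N(v)\cup\{v\}$. A clique \emph{crosses} $N[v]$ if it has vertices both inside and outside $N[v]$. Let $c(v)$ be the number of $t$-cliques that cross $N[v]$. The spanning tree count in the next proof is taken from \cite{CC}.

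\begin{lemma}\label{cross}
If $G$ is a minimum counterexample, then $c(v)\ge\binom{r-1}{t-1}$ for every vertex $v$.
\end{lemma}

\begin{proof}
We may assume $r\ge2$. Let $B$ be the set of edges with exactly one end in $N[v]$. Deleting $B$ destroys precisely the crossing cliques. If $|B|\ge r$, apply Lemma \ref{delete} to any $r-1$ edges of $B$. We rule out the other two possibilities.

Suppose $1\le|B|\le r-1$. A crossing $t$-clique has a spanning tree made of $t-1$ edges of $B$, and this tree determines the clique. So $c(v)\le\binom{|B|}{t-1}$, contrary to Lemma \ref{delete}.

Suppose $B=\emptyset$, so that $N[v]$ is a component, with $x$ edges say. It has minimum degree at least $r$ and is a proper subgraph of $K_{\D+1}$, so $b<x<M$. With $y=M+b-x<M$, minimality and Lemma \ref{numbers}(b) give the contradiction
\[
k_t(G)\le f(x)+f(m-x)=f(x)+f(y)+(q-1)f(M)<f(m).\qedhere
\]
\end{proof}

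\section{Cliques crossing a neighborhood}

Let $\nu_j(v)$ be the number of $j$-subsets of $N(v)$ that are not cliques. Thus $v$ lies in exactly $\binom{d(v)}{t-1}-\nu_{t-1}(v)$ copies of $K_t$. The following lemma is the double count of Chao and Dong \cite{CD}, with the copies of $K_{t+1}$ cancelled from both sides.

\begin{lemma}\label{count}
Every graph satisfies $\sum_v c(v)\le\sum_v\nu_t(v)$.
\end{lemma}

\begin{proof}
The left side counts pairs $(v,K)$ in which $K$ is a $t$-clique crossing $N[v]$; note that $v\notin K$. The right side counts pairs $(u,A)$ in which $A$ is a $t$-subset of $N(u)$ and is not a clique. Group the pairs by their underlying $(t+1)$-set, and consider a set $U=K\cup\{v\}$ that occurs on the left.

The vertex $v$ has both a neighbor and a non-neighbor in $K$, and each neighbor $u\in K$ gives a pair $(u,U\setminus\{u\})$ on the right. Since $v$ belongs to every non-edge of $U$, the set $U$ occurs only once on the left, unless it has a single non-edge. In that case it occurs twice, and $v$ has $t-1\ge2$ neighbors in $K$.
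\end{proof}

Our first application is the proof of Theorem \ref{vertex} from \cite{C} and \cite{CD}, with attention to strictness.

\begin{lemma}\label{order}
If $G$ is a minimum counterexample, then $|V(G)|>q(\D+1)+r$.
\end{lemma}

\begin{proof}
Suppose not, and add isolated vertices until $|V(G)|=q(\D+1)+r$. By Lemma \ref{count}, some vertex $v$ has $c(v)\le\nu_t(v)$. The number of $t$-cliques meeting $N[v]$ is then
\[
\binom{d(v)+1}t-\nu_{t-1}(v)-\nu_t(v)+c(v)\le\binom{d(v)+1}t-\nu_{t-1}(v).
\]
Delete $N[v]$ and repeat in the remaining graph until no vertex is left. The deleted sets have sizes $n_i\le\D+1$ with sum $q(\D+1)+r$, and
\[
k_t(G)\le\sum_i\binom{n_i}t\le q\binom{\D+1}t+\binom rt\le f(m).
\]
For the second inequality, keep replacing two sizes $1\le y\le x\le\D$ by $y-1$ and $x+1$. Each such step adds $\binom x{t-1}-\binom{y-1}{t-1}\ge0$ to the sum.

If some $n_i$ equals $\D+1$, then the corresponding vertex has $\nu_{t-1}(v)>0$, as $G$ is $K_{\D+1}$-free, and the first inequality is strict. Otherwise, since $q\ge1$, some step has $x=\D$, and the second inequality is strict. Either way $k_t(G)<f(m)$, a contradiction.
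\end{proof}

The second application uses Lemma \ref{count} as a lower bound on the number of non-cliques.

\begin{lemma}\label{missing}
If $G$ is a minimum counterexample, then
\[
(\D-t+1)\sum_v\nu_{t-1}(v)\ge(t-2)(r-t+1)\binom r{t-1}.
\]
\end{lemma}

\begin{proof}
A $t$-subset of $N(v)$ containing a non-edge has $t-2$ subsets of size $t-1$ containing that non-edge. Each $(t-1)$-subset of $N(v)$ extends to a $t$-subset of $N(v)$ in at most $\D-t+1$ ways. Hence $(\D-t+1)\nu_{t-1}(v)\ge(t-2)\nu_t(v)$. As $G$ has at least $r$ vertices, Lemmas \ref{count} and \ref{cross} give
\[
\sum_v\nu_t(v)\ge\sum_v c(v)\ge r\binom{r-1}{t-1}=(r-t+1)\binom r{t-1}.\qedhere
\]
\end{proof}

\section{Maximizing the number of $K_t$'s}

We now compare a minimum counterexample with $G^*=qK_{\D+1}\cup K_{r+1}$.

\begin{proof}[Proof of Theorem \ref{strict}]
Suppose that $G$ is a minimum counterexample. The graph $G^*$ has $m+r-s$ edges and $f(m)+W$ copies of $K_t$, where
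\begin{equation}\label{W}
W=\binom r{t-1}-\binom s{t-1}=\sum_{j=s}^{r-1}\binom j{t-2}\le(r-s)\binom{r-1}{t-2}.
\end{equation}
So $G$ has fewer edges than $G^*$, and by Lemma \ref{order} it has at least as many vertices. This forces $r<\D$, since otherwise both graphs would be $\D$-regular, by Lemma \ref{delete}.

Let $\lambda x-\gamma$ be the linear function that agrees with $\binom x{t-1}$ at $x=r$ and $x=\D$. Its slope is
\[
\lambda=\frac1{\D-r}\sum_{j=r}^{\D-1}\binom j{t-2}>0 .
\]
As $\binom x{t-1}$ is convex on the non-negative integers, it is at most $\lambda x-\gamma$ for $r\le x\le\D$, and at least $\lambda x-\gamma$ for $x=0$. The latter says that $\gamma\ge0$. Summing over the degrees of $G$ and of $G^*$, we obtain
\begin{align*}
t\,k_t(G)+\sum_v\nu_{t-1}(v)&\le2\lambda m-\gamma|V(G)|,\\
t\,(f(m)+W)&=2\lambda(m+r-s)-\gamma|V(G^*)|.
\end{align*}
Since $k_t(G)\ge f(m)$ and $|V(G)|\ge|V(G^*)|$, subtracting gives
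\begin{equation}\label{key}
2\lambda(r-s)+\sum_v\nu_{t-1}(v)\le tW .
\end{equation}
In particular $W>0$, so $r\ge t-1$. Put $D=\D-t+1$, and note that $D\ge r-t+2\ge1$.

For $j\ge r$, Pascal's rule gives $\binom j{t-2}\ge\binom{r-1}{t-2}+(j-r+1)\binom{r-1}{t-3}$. Averaging over $r\le j\le\D-1$ and using $\binom{r-1}{t-3}=\frac{t-2}{r-t+2}\binom{r-1}{t-2}$, we get
\[
2\lambda\ge2\binom{r-1}{t-2}+(\D-r+1)\binom{r-1}{t-3}>\left(2+(t-2)\frac{\D-r}D\right)\binom{r-1}{t-2}.
\]
Now use \eqref{W} for the first term of \eqref{key}, and Lemma \ref{missing} with $\binom r{t-1}\ge W$ for the second. This yields
\[
2\lambda(r-s)+\sum_v\nu_{t-1}(v)>\left(2+(t-2)\frac{\D-r}D+(t-2)\frac{r-t+1}D\right)W=tW,
\]
contradicting \eqref{key}.
\end{proof}

It remains to identify the extremal graphs.

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{strict} gives the bound, and every graph $qK_{\D+1}\cup L$ with $L\in\cL_{t,\D}(b)$ attains it. Conversely, suppose $k_t(G)=f(m)$. Applying the strict part of Theorem \ref{strict} $q$ times, we find that $G=qK_{\D+1}\cup L$, where $L$ has $b$ edges and $k_t(L)=f(b)$. If $r<t$ we are done, so let $r\ge t$. What is left is the known equality case of Theorem \ref{KK}, which we prove for completeness.

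We first show that $L$ contains $K_r$, by induction on $s$. Since $0<b<\binom{r+1}2$, some vertex $v$ of $L$ has degree $d$ with $1\le d\le r-1$. Then
\[
f(b)=k_t(L)\le k_t(L-v)+\binom d{t-1}\le f(b-d)+\binom d{t-1}\le f(b),
\]
so equality holds throughout. If $d\le s$, the induction hypothesis applies to $L-v$. If $d>s$, then $d=r-1$ by Lemma \ref{numbers}(a). Every $(t-1)$-subset of $N(v)$ is a clique, so $N[v]$ induces $K_r$.

Finally, suppose $s\ge t-1$. Let $R$ be an $r$-clique of $L$, and let $F$ consist of the $s$ edges not inside $R$. Exactly $\binom s{t-1}$ of the $t$-cliques $K$ of $L$ are not contained in $R$. For each such $K$ and each $w\in K\setminus R$, the star joining $w$ to the rest of $K$ is a $(t-1)$-subset of $F$. This star determines $(K,w)$, because $t\ge3$. As $F$ has only $\binom s{t-1}$ subsets of size $t-1$, each $K$ has just one vertex outside $R$, and every $(t-1)$-subset of $F$ is a star with center outside $R$ and leaves in $R$. Any two edges of $F$ lie in a common such subset, so all edges of $F$ join one vertex to $R$. Thus $L\cong L_b$.
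\end{proof}

\section{Concluding remarks}

Lemma \ref{missing} is needed only when $G$ and $G^*$ have the same number of vertices. If $G$ has more, then $\gamma$ can be added to the left side of \eqref{key}. Since $\lambda>\binom{r-1}{t-2}$, we have $2\lambda(r-s)>2W$ and $\gamma=\lambda r-\binom r{t-1}>(t-2)W$, which is already a contradiction.

Chakraborti and Chen \cite{CC} suggested that a reduction to $t=3$ might shorten their proof. The argument above treats all $t$ alike and gives no such reduction. They also asked for the maximum of $k_t(G)$ when the maximum degree is bounded and the number of copies of a smaller clique $K_j$ is prescribed. Lemma \ref{count} holds for all graphs and remains available in that setting, but the arguments of Sections 2 and 4 depend on counting edges, and we have not extended them to $j\ge3$.

\end{document}
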